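# A complete rule for perturbative boundary RG flows in minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized "absorption of boundary spin" rule of Fredenhagen and Schomerus describes some of the boundary RG flows of a coset model. For the A-series of unitary minimal models at large level we replace it by a rule that is necessary and sufficient. A perturbative flow from a superposition $P$ of Cardy boundary conditions to a different superposition $Q$ exists if and only if $P-Q$ is a non-negative multiple of $(1,2)-(2,1)$ in the fusion ring. All flows are generated by one family of two-brane exchange processes, which we construct. The classification is stable under small higher-order corrections, and each flow becomes a flow of the original rule once spectator branes are added. We prove the analogous criterion for the parafermion series.

## 1 Introduction

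A boundary renormalization group (RG) flow changes the boundary condition of a two-dimensional conformal field theory and leaves the bulk fixed. Given two boundary conditions, is there a flow from one to the other? The g-theorem [2, 3] excludes many pairs, but it does not produce flows. The most general constructive principle is the extension of the Affleck–Ludwig rule [4] to coset models. It was proposed by Fredenhagen and Schomerus [5] and formulated for arbitrary modular invariants by Fredenhagen [1].

This rule gives only a sufficient condition. The conclusions of [1] point out that perturbation theory shows many more flows, and ask what becomes of them at finite level. Even at large level the list of flows has not been known.

The closest results are two. Fredenhagen and Schomerus [6] showed that configurations with the same restriction to the denominator algebra are critical points of a common effective action. They interpreted every such pair as a condensation process. Graham [7], building on [8], solved the fixed-point equations of minimal models for chains of boundary conditions without multiplicities. He found the trajectories that start at the most unstable fixed point or end at the stable one, and studied the boundary condition $(2,p)$ numerically. He also conjectured diagrammatic rules for the flows from a single boundary condition.

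Later work used defects to generate flows [9], to derive the coset rule [10], and to constrain or determine the end points of particular perturbations [11, 12]. To our knowledge, none of it decides for general superpositions which pairs are joined by a trajectory.

We solve this problem in the perturbative regime of the minimal models and the parafermion theories. Our physical input is the known leading-order RG equation, and the rest is proved. For minimal models this equation is an $SU(2)$-equivariant form of Nahm's equation. Without equivariance, Kronheimer [13] showed that its trajectories are governed by the closure order of nilpotent orbits; see [14] for an application to domain walls. Our main theorem is an equivariant counterpart of his result.

Section 2 reviews the RG equation and its fixed points. Section 3 states and proves the rule and discusses higher orders and finite level. Section 4 contains examples and the parafermion series. The elementary flows are constructed in the appendix.

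## 2 Boundary conditions and their RG equation

### 2.1 Boundary conditions

We consider the coset $\widehat{su}(2)_k\oplus\widehat{su}(2)_1/\widehat{su}(2)_{k+1}$ with the diagonal modular invariant. Its Cardy boundary conditions carry Kac labels $(r,s)$. The *perturbative regime* is the limit $k\to\infty$ with fixed labels, in which only fields of weight close to one are switched on.

Let $V_d$ be the $d$-dimensional irreducible representation of $SU(2)$. We identify $(r,s)$ with the representation $V_r\otimes V_s$ of $SU(2)_L\times SU(2)_R$. Superpositions are then finite-dimensional representations, and fusion, written $\times$, is the tensor product. Labels with a zero entry are dropped. We write $K\ge0$ if all coefficients of a virtual representation $K$ are non-negative.

For fixed labels the rule of [1, 5] reads

$$(1,S)\times\alpha\ \longrightarrow\ (S,1)\times\alpha . \tag{1}$$

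The representation ring is the polynomial ring in $(2,1)$ and $(1,2)$. Hence $P$ and $Q$ have the same restriction to the diagonal $SU(2)$ if and only if

$$P-Q=K\times\Box ,\qquad \Box:=(1,2)-(2,1), \tag{2}$$

for a virtual representation $K$, which is then unique.

### 2.2 The RG equation

Fix a representation $V=\bigoplus_d N_dV_d$ of $SU(2)$ with Hermitian generators $J_a$, and consider $P_0=\bigoplus_dN_d\,(1,d)$. Its only boundary fields of weight close to one are of type $(1,3)$. They have $h=1-y$ with $y=2/(k+3)$. There is one such field between $(1,d)$ and $(1,d')$ whenever $V_{d'}\subset V_3\otimes V_d$. By the Wigner–Eckart theorem the couplings form the Euclidean space

$$\mathcal A=\{(Y_1,Y_2,Y_3)\ \text{Hermitian on }V:\ [J_a,Y_b]=i\epsilon_{abc}Y_c\},$$

with inner product $\operatorname{tr}Y_aY'_a$.

The one-loop beta function is $y\lambda^i+C^i_{jk}\lambda^j\lambda^k$ [7], with the structure constants of [15]. The $(1,3)$ field is the combination of the two numerator currents that is orthogonal to the denominator current. For $k\to\infty$ it becomes the level-one current $j^a$. The perturbation is therefore $Y_aj^a$, and the quadratic term follows from the current algebra, as in the Kondo problem (see also [6]). Measuring couplings in units of $y$ and RG time in units of $1/y$, we have

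$$\dot Y_a=Y_a+i\epsilon_{abc}Y_bY_c . \tag{3}$$

This is the downward gradient flow of

$$\mathcal S=-\tfrac12\operatorname{tr}Y_aY_a-\tfrac i3\epsilon_{abc}\operatorname{tr}Y_aY_bY_c .$$

It commutes with the gauge group $\mathcal G$ of unitaries that commute with all $J_a$.

### 2.3 Fixed points

At a fixed point the $Y_a$ represent $su(2)$. The operators $J_a-Y_a$ then form a second representation that commutes with the first. So the fixed points form finitely many gauge orbits $\mathcal O_P$, one for each representation $P$ of $SU(2)_L\times SU(2)_R$ that restricts to $V$. The orbit $\mathcal O_P$ describes the boundary condition $P$ [6, 7].

The linearization of (3) is the symmetric operator

$$(H\xi)_a=\xi_a+i\epsilon_{abc}[Y_b,\xi_c]. \tag{4}$$

Here $H-1$ is the spin-orbit coupling of $\operatorname{ad}Y$ to spin one. At $\mathcal O_P$, a summand $(r,s)$ of $\operatorname{End}V=P\times P$ contributes one direction to $\mathcal A$ in each of three cases:

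| summand | eigenvalue of $H$ |
|---|---|
| $s=r+2$ | $(r+1)/2$ |
| $s=r>1$ | $0$ |
| $s=r-2$ | $-(r-1)/2$ |

The non-zero eigenvalues agree with $(1-h_{r,s})/y$ at leading order, as they should. The dimension of $\mathcal G$ is the number of summands $(r,r)$, and the dimension of the stabilizer is the number of summands $(1,1)$. The zero modes are therefore exactly the gauge directions, and $\mathcal S$ is a Morse–Bott function.

We write $W^u_P$ and $W^s_P$ for the unstable and stable manifolds of $\mathcal O_P$. The number of relevant couplings, $\operatorname{ind}P$, is the number of summands of the form $(r,r+2)$ in $P\times P$.

A **perturbative flow** $P\to Q$ is a solution of (3) that tends to $\mathcal O_P$ as $t\to-\infty$ and to $\mathcal O_Q$ as $t\to+\infty$.

## 3 RG flows: a complete rule

### 3.1 The rule

**Theorem 1.** *For two different superpositions $P$ and $Q$ the following are equivalent.*

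*(a) There is a perturbative flow $P\to Q$.*

*(b) $P-Q=K\times\Box$ with $K\ge0$.*

*(c) $Q$ is obtained from $P$ by finitely many exchanges*

$$\boxed{(p+n,\;q+m+n)\oplus(p+m,\;q)\ \longrightarrow\ (p+m+n,\;q+n)\oplus(p,\;q+m)} \tag{5}$$

*with $p,q\ge0$ and $m,n\ge1$, each applied to summands of the current configuration.*

*In this case, within the $(\operatorname{ind}P)$-dimensional unstable manifold of a point of $\mathcal O_P$, the couplings that flow to $Q$ form a submanifold of codimension $\operatorname{ind}Q$.*

The rule (1) is the special case $K=\alpha\times\sum_{i+j=S}(i,j)$ of (b).

Condition (b) can be tested without computing $K$. For each $d$, list in increasing order the numbers $r-s$ for those summands $(r,s)$ of $P$ that contain $V_d$. Call this the *$d$-th list* of $P$.

The labels $(r,s+1)$ and $(r-1,s)$ have the same difference of entries, and their restrictions differ only by $V_{r+s}$. The same holds for $(r+1,s)$ and $(r,s-1)$. Subtracting $(r,s)\times\Box$ therefore raises one entry of the $(r+s)$-th list from $r-s-1$ to $r-s+1$ and changes nothing else. By linearity, the coefficient $K(r,s)$ is the number of entries below $r-s$ in the $(r+s)$-th list of $P$, minus the same number for $Q$. So (b) is equivalent to:

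*(b′) For every $d$, the $d$-th lists of $P$ and $Q$ have equal length, and each entry for $Q$ is at least the corresponding entry for $P$.*

We prove (a)⇒(b) in section 3.2 and (b)⇒(c) in section 3.3. The appendix shows that every exchange (5) is a flow. Summands that do not take part are added as constant direct summands of $Y$. Section 3.4 shows that flows can be composed, which completes (c)⇒(a), and gives the codimension.

One identity is used twice. If Hermitian matrices $X_a(t)$ solve (3) and $\mathcal D=\sigma_a\otimes X_a$, then $\mathcal D^2=X_aX_a+i\epsilon_{abc}\sigma_aX_bX_c$. Hence

$$\dot{\mathcal D}=\mathcal D^2+\mathcal D-X_aX_a . \tag{6}$$

### 3.2 Monotone integers along the flow

Choose a label $\tau$ and let $T_a$ generate $SU(2)_L$ on it. If $Y$ solves (3), so does $X_a=Y_a\otimes1+1\otimes T_a$. Restrict $\mathcal D$ to the vectors in $\mathbb C^2\otimes V\otimes\tau$ that are invariant under the diagonal $SU(2)$. Let $\nu_\tau(t)$ be the number of eigenvalues below $-\frac12$.

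On the kernel of $\mathcal D+\frac12$, equation (6) gives

$$\langle\psi,\dot{\mathcal D}\psi\rangle\le-\tfrac14\|\psi\|^2 . \tag{7}$$

Eigenvalues can thus cross $-\frac12$ only downwards, and $\nu_\tau$ never decreases.

Now evaluate $\nu_\tau$ at $\mathcal O_P$. On a summand $(r,s)$ of $P\times\tau$, the operator $\mathcal D$ equals $(r-1)/2$ on $V_{r+1}\otimes V_s$ and $-(r+1)/2$ on $V_{r-1}\otimes V_s$. The second space contains an invariant vector exactly when $r=s+1$. Therefore $\nu_\tau(P)=\nu(P\times\tau)$, where $\nu$ is the linear functional with $\nu(r,s)=\delta_{r,s+1}$.

This functional satisfies

$$\nu\big((r,s)\times\Box\big)=\delta_{r,s+2}+\delta_{r,s}(1-\delta_{s,1})-\delta_{r,s}-\delta_{r,s+2}=-\delta_{r,1}\delta_{s,1}.$$

For $P$ and $Q$ as in (2), it follows that $\nu_\tau(Q)-\nu_\tau(P)$ is the multiplicity of $(1,1)$ in $K\times\tau$. That is,

$$\nu_\tau(Q)-\nu_\tau(P)=K(\tau).$$

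If $P$ flows to $Q$, the left side is non-negative for every $\tau$. This proves (a)⇒(b).

### 3.3 Reduction to exchanges

The following argument is adapted from the familiar one for the Bruhat order on permutations.

Draw $(r,s)$ at the point $(r-s,\,r+s)$ of the plane. Regard each label in $K$ as a square *cell* of side two centred at that point. Its north-west and south-east corners are $(r,s+1)$ and $(r,s-1)$. Its north-east and south-west corners are $(r+1,s)$ and $(r-1,s)$. Cells with even and odd $r+s$ form two independent tilings.

Multiplication by $\Box$ gives the first two corners the sign $+$ and the other two the sign $-$. Every rectangle of cells with positive labels has the form

$$K_0=\sum_{i=1}^m\sum_{j=1}^n\,(p+i+j-1,\ q+m-i+j),\qquad p,q\ge0 . \tag{8}$$

In $K_0\times\Box$ all terms cancel except the four outer corners. What remains is the left side of (5) minus the right side.

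Assume (b) with $K\neq0$, and work in a tiling on which $K$ is non-zero. Set $K=0$ on cells that have a non-positive entry. For a corner $x$, define

$$D(x)=K(x_{NW})+K(x_{SE})-K(x_{NE})-K(x_{SW})$$

in terms of the four adjacent cells. If both entries of $x$ are positive, then $D(x)=P(x)-Q(x)\le P(x)$.

In the highest row that meets the support of $K$, take the leftmost maximal run $c_1,\dots,c_w$ of consecutive cells in the support. The north-west corner $x_0$ of $c_1$ has $D(x_0)=K(c_1)>0$, so it occurs in $P$.

Extend the run downwards to the tallest rectangle contained in the support. Directly below this rectangle, in some column $i$, there is a cell $e$ with $K(e)=0$. Sum $D$ over the south-east corners of all cells of the rectangle in the columns $i,\dots,w$. The sum telescopes to

$$K(c_i)+K(e')-K(c_{w+1})-K(e)=K(c_i)+K(e')>0 .$$

Here $c_{w+1}$ is the cell to the right of the run, and $e'$ is the cell diagonally south-east of the rectangle.

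One of these corners, $x_1$, therefore has $D(x_1)>0$. Being a south-east corner, it has a positive first entry. So it either occurs in $P$, or has second entry zero and is dropped.

The rectangle $K_0$ with corners $x_0$ and $x_1$ lies in the support of $K$, and its exchange can be applied to $P$. The result $P'$ satisfies $P'-Q=(K-K_0)\times\Box$ with $K-K_0\ge0$. Induction on the sum of the coefficients of $K$ proves (b)⇒(c).

### 3.4 Composition of flows

**Lemma 2.** *The manifolds $W^u_P$ and $W^s_Q$ intersect transversally.*

This is a form of the Weitzenböck vanishing argument for instantons (cf. [13]).

*Proof.* Let $Y(t)$ lie in the intersection, and let $\xi(0)$ be orthogonal to both tangent spaces at $Y(0)$. Transport it by the adjoint equation $\dot\xi=-H\xi$, which preserves this orthogonality.

As $t\to+\infty$, the normal space of $W_Q^s$ approaches the positive eigenspace of $H$, so $\xi$ decays. Likewise $\xi$ decays as $t\to-\infty$. Both manifolds are gauge invariant, so $\xi$ is orthogonal to the gauge directions. This means $[Y_a,\xi_a]=0$.

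The operators $X_a=\operatorname{ad}Y_a$ solve (3). Let $\mathcal D=\sigma_a\otimes X_a$ act from the left on $\psi=\sigma_a\otimes\xi_a$. By (4) and $[Y_a,\xi_a]=0$, the adjoint equation becomes $\dot\psi=-(\mathcal D+1)\psi$. With (6) we obtain

$$\frac d{dt}\big\langle\psi,(\mathcal D+\tfrac12)\psi\big\rangle=-\|(\mathcal D+1)\psi\|^2-\sum_a\|X_a\psi\|^2 .$$

The left side integrates to zero over $\mathbb R$. Hence $X_a\psi=0$ and $(\mathcal D+1)\psi=0$, which gives $\psi=0$. ∎

The manifold $W^s_Q$ has codimension $\operatorname{ind}Q$ and contains the gauge directions. So it is also transversal to the unstable manifold of each single point of $\mathcal O_P$. This proves the last statement of Theorem 1.

**Lemma 3.** *If $P\to P'$ and $P'\to Q$, then $P\to Q$.*

*Proof.* Choose $Y_0\in\mathcal O_{P'}$ and a small ball $\Sigma$ around $Y_0$ in the affine space normal to the orbit. Fix a complement of the stabilizer algebra of $Y_0$. On $\Sigma$, the vector field (3) splits uniquely into a tangential part $\beta_\Sigma$ and an infinitesimal gauge transformation with parameter in this complement.

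Trajectories of $\beta_\Sigma$ agree with those of (3) up to time-dependent gauge transformations. By section 2.3, $Y_0$ is a hyperbolic zero of $\beta_\Sigma$.

The gauge invariant manifolds $W^u_P$ and $W^s_Q$ cut $\Sigma$ in $\beta_\Sigma$-invariant manifolds. By assumption and Lemma 2, the first meets the stable manifold of $Y_0$ transversally, and the second meets its unstable manifold transversally.

The inclination lemma [16] states that forward images of a disc transversal to the stable manifold contain discs converging in $C^1$ to the local unstable manifold. So $W^u_P\cap\Sigma$ contains such discs, and they eventually meet $W^s_Q\cap\Sigma$. ∎

Together with the appendix, this completes the proof of Theorem 1.

### 3.5 Higher orders and finite level

In our units, higher orders of perturbation theory add gauge-equivariant terms of order $1/k$ to (3). Such terms do not change the classification.

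**Proposition 4.** *Fix $V$ and a sufficiently large ball in $\mathcal A$. For every $\mathcal G$-equivariant vector field sufficiently $C^1$-close to (3) on this ball, each $\mathcal O_P$ persists as an invariant gauge orbit. For $P\ne Q$, a trajectory in the ball joins the perturbed orbits of $P$ and $Q$ if and only if (b) holds.*

*Proof.* Choose the ball to contain one trajectory for each of the finitely many pairs that satisfy (b). Compact normally hyperbolic invariant manifolds persist uniquely, and their local stable and unstable manifolds vary continuously in $C^1$ [17].

By uniqueness, the perturbed manifold is gauge invariant. Nearby orbits have dimension at least $\dim\mathcal O_P$, so it is a single orbit. The intersections persist because they are transversal.

Conversely, the right side of (7) stays negative under a small perturbation. At the fixed points, the spectrum of $\mathcal D$ has distance at least $\frac12$ from $-\frac12$. The argument of section 3.2 therefore still applies. ∎

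We now turn to the question of [1] about finite level. Suppose $P\to Q$ is a perturbative flow, and let $k$ be any level at which all labels of $P$ and $Q$ obey $r\le k+1$ and $s\le k+2$.

If $(r,s)$ occurs in $K$ with maximal $r$, then $(r+1,s)$ occurs in $Q$. If it occurs with maximal $s$, then $(r,s+1)$ occurs in $P$. All labels of $K$ thus satisfy $r\le k$ and $s\le k+1$, and (2) holds in the fusion ring at level $k$. This has two consequences.

First, since $g_{(r,s)}\propto\sin\frac{\pi r}{k+2}\sin\frac{\pi s}{k+3}$, we have exactly

$$g_P-g_Q=2\Big(\cos\frac{\pi}{k+3}-\cos\frac{\pi}{k+2}\Big)\,g_K>0 .$$

So no perturbative flow comes into conflict with the g-theorem as the level is lowered.

Second, add the spectator branes $R=K\times(2,1)$. Then

$$P\oplus R\;=\;Q\oplus\big(K\times(1,2)\big)\ \longrightarrow\ Q\oplus\big(K\times(2,1)\big)\;=\;Q\oplus R . \tag{9}$$

The arrow is the rule (1) with $S=2$. It is the image of the integrable flow $(1,2)\to(2,1)$ [18] under the defect $K$ [9]. Granting this one known flow, *every perturbative flow continues, in the presence of spectators, to every level at which its labels exist.*

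In the perturbative regime the spectators can always be removed, because (b) depends only on $P-Q$.

## 4 Examples

### 4.1 A single boundary condition

For $P=(r,s)$, the space $V$ contains $V_{|r-s|+1},V_{|r-s|+3},\dots,V_{r+s-1}$ once each. A configuration with this restriction is specified by cut points of equal parity,

$$|r-s|=u_0<u_1<\dots<u_l=r+s ,$$

together with branes $(r_i,s_i)$ that satisfy $r_i+s_i=u_i$ and $r_i-s_i=\pm u_{i-1}$.

Condition (b′) says that $r_i-s_i\ge r-s$ for all $i$. This forces the plus sign for $i\ge2$. For $i=1$ it leaves a choice exactly when $r<s$. Discarding $P$ itself, we find that $(r,s)$ has exactly

$$2^{\min(r,\,s-1)}-1$$

perturbative end points. For $s\ge2$, the rule (1) gives only one of them, the stable end point of [8]. This settles the question for which diagrammatic rules were proposed in [7].

### 4.2 Pairs that are not connected

For $V=V_2\oplus V_4$ there are six fixed points.

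| $P$ | 2nd list | 4th list | $\operatorname{ind}P$ | $-24\,\mathcal S$ |
|---|---|---|---|---|
| $(1,2)\oplus(1,4)$ | $-1$ | $-3$ | 4 | 0 |
| $(2,1)\oplus(1,4)$ | $1$ | $-3$ | 3 | 6 |
| $(2,3)$ | $-1$ | $-1$ | 2 | 18 |
| $(3,2)$ | $1$ | $1$ | 1 | 48 |
| $(1,2)\oplus(4,1)$ | $-1$ | $3$ | 1 | 60 |
| $(2,1)\oplus(4,1)$ | $1$ | $3$ | 0 | 66 |

A flow exists precisely when neither list entry decreases.

In particular, there is no flow between $(2,1)\oplus(1,4)$ and $(2,3)$ in either direction. Yet the two have the same restriction, and the first has both larger $g$ and more relevant couplings. So the criterion of [6] is not sufficient for a connecting trajectory, even when combined with the g-theorem.

### 4.3 A two-brane process

For $p=q=n=1$ and $m=2$, the exchange (5) reads

$$(2,4)\oplus(3,1)\ \longrightarrow\ (4,2)\oplus(1,3).$$

Here $V_3$ occurs twice in $V$, so the process lies outside the multiplicity-free families solved in [7].

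It is not a sequence of flows (1) either. The only such flow available at the start is $(2,4)\to(3,1)\oplus(5,1)$, after which the configuration is stable.

### 4.4 Parafermion series

The untwisted branes of $\widehat{su}(2)_k/\widehat u_{2k}$ carry labels $[L,L']$. We identify them with representations of $SU(2)\times U(1)$ of spin $L/2$ and charge $L'$.

Let $V$ be the restriction to the diagonal $U(1)$, with generator $J$ equal to half the total charge. The couplings form a matrix $Z$ with $[J,Z]=Z$. Up to normalization and a constant, the effective action of [6] is $\operatorname{tr}C^2$ with $C=J-\frac12[Z,Z^\dagger]$. The leading-order RG equation is its gradient flow,

$$\dot Z=[C,Z]. \tag{10}$$

At a fixed point, $Z$ and $Z^\dagger$ generate an $su(2)$ that commutes with $C$. So the fixed points again form orbits $\mathcal O_P$ under the unitaries that commute with $J$.

**Theorem 5.** *For $P\ne Q$, equation (10) has a trajectory from $\mathcal O_P$ to $\mathcal O_Q$ if and only if*

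$$P-Q=K\times\big([0,1]+[0,-1]-[1,0]\big)\quad\text{with } K\ge0 .$$

The bracket is again the difference of the two sides of the spin-$\frac12$ flow of [1]. The proof uses standard ideas on moment map flows for quivers [19].

*Proof.* The invertible matrices commuting with $J$ act on $Z$ by conjugation, and (10) preserves their orbits. Each orbit is determined by the graded Jordan chains of $Z$. The chain through the $J$-eigenvalues $(L'-L)/2,\dots,(L'+L)/2$ corresponds to $[L,L']$. Thus there is exactly one complex orbit $\mathcal C_P\supset\mathcal O_P$ for each $P$.

We linearize at $\mathcal O_P$. A vector $\zeta$ normal to $\mathcal C_P$ obeys $[Z^\dagger,\zeta]=0$, so it is a sum of lowest weight vectors. On one of spin $j$ we have $\delta C=0$ and $\dot\zeta=(j+1)\zeta$.

Modulo gauge directions, a tangent vector is $[\eta,Z]$ with Hermitian $\eta$ commuting with $J$. It evolves by $[[C,\eta]-N\eta,\,Z]$, where

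$$N=\tfrac12(\operatorname{ad}Z\operatorname{ad}Z^\dagger+\operatorname{ad}Z^\dagger\operatorname{ad}Z)\ge0 .$$

The term $[C,\eta]$ is anti-Hermitian and so is pure gauge. Also, $N\eta=0$ implies $[\eta,Z]=0$. Hence the action is Morse–Bott, and $\mathcal C_P$ coincides near $\mathcal O_P$ with the local stable manifold. In particular $W^s_P\subset\mathcal C_P$.

The action is proper, because $\operatorname{tr}Z^\dagger Z=2\operatorname{tr}J(J-C)$. Every trajectory therefore converges as $t\to+\infty$. Both the $W^s_P$ and the $\mathcal C_P$ partition the space of couplings, so $W^s_P=\mathcal C_P$.

A flow $P\to Q$ now implies $\mathcal C_P\subset\overline{\mathcal C_Q}$. Conversely, $W^u_P$ is transversal to $\mathcal C_P$, so its complex conjugates cover a neighbourhood of $\mathcal O_P$. It therefore meets every orbit whose closure contains $\mathcal C_P$.

By [20], $\mathcal C_P\subset\overline{\mathcal C_Q}$ holds if and only if every chain is contained in at least as many chains of $Q$ as of $P$. A term $[L,L']$ in $K$ replaces the chains $[L,L'\pm1]$ by their union $[L+1,L']$ and their intersection $[L-1,L']$. This raises the count for $[L+1,L']$ by one and leaves all other counts unchanged. The differences of the counts are thus the coefficients of $K$. ∎

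## 5 Conclusions

For the A-series of minimal models and the untwisted parafermion branes, we have determined exactly which superpositions are connected by a perturbative flow. In minimal models the answer includes the number of couplings that must be tuned, and it is stable under small corrections to the beta function.

The rule of [1, 5] misses many of these flows. By (9), however, it accounts for all of them once spectators are allowed.

Our theorems concern large level and nearly marginal perturbations. They do not cover strongly relevant fields, or those flows of [1] whose boundary spin grows with $k$. We have also not shown that the spectators in (9) can be removed at small level. For cosets of higher rank the identity (6) is not available, and a different argument will be needed.

## Appendix A: Construction of the exchange flows

We use an equivariant form of the ADHM construction [21]; see [22] for a general treatment of ADHM data with continuous symmetries. All required properties are verified below.

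### A.1 Flows from linear data

Let $K$ and $Q$ be unitary representations of $SU(2)_L\times SU(2)_R$, and set

$$F=K\times(2,1),\qquad E=\big(K\times(1,2)\big)\oplus Q .$$

Identifying the two doublets gives an isometry $\iota:F\to E$ that commutes with the diagonal $SU(2)$.

**Lemma 6.** *Let $b:F\to E$ be an injective intertwiner of $SU(2)_L\times SU(2)_R$ such that*

*(i) $b^\dagger b=\Lambda\otimes1$ for an operator $\Lambda$ on $K$;*

*(ii) $\iota^\dagger b=B_0\otimes1+iB_a\otimes\sigma_a$ with Hermitian operators $B_0,B_a$ on $K$.*

*Then there is a flow from $P=Q+K\times\Box$ to $Q$.*

*Proof.* Put $M=b+e^{t/2}\iota$. By (i) and (ii), $M^\dagger M$ commutes with the $\sigma_a$. The generators $L_a$ of $SU(2)_L$ on $E$ and $F$ satisfy

$$L_aM=ML_a-\tfrac12e^{t/2}\iota\,\sigma_a . \tag{11}$$

We first show that $M$ is injective. Its kernel has the form $K'\otimes\mathbb C^2$. Since $\iota^\dagger M$ vanishes there, each of $B_0+e^{t/2}$ and $B_a$ annihilates $K'$. Hence $M^\dagger\iota$ also vanishes on $\ker M$. For $\psi\in\ker M$, equation (11) gives $ML_3\psi=\frac12e^{t/2}\iota\sigma_3\psi$. Taking the inner product with $\iota\sigma_3\psi$ yields $\psi=0$.

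Let $U(t):V\to E$ be an isometry onto $\ker M^\dagger$ that commutes with the diagonal $SU(2)$ and obeys $U^\dagger\dot U=0$. Such a family is obtained by parallel transport. Define

$$Y_a=U^\dagger L_aU,\qquad f=(M^\dagger M)^{-1},\qquad \chi=e^{t/2}\iota^\dagger U .$$

Then $UU^\dagger=1-MfM^\dagger$. Equation (11) gives $M^\dagger L_aU=-\frac12\sigma_a\chi$, and differentiating $M^\dagger U=0$ gives $\dot U=-\frac12Mf\chi$. It follows that

$$\dot Y_a=\tfrac12\chi^\dagger f\sigma_a\chi,\qquad Y_bY_c=U^\dagger L_bL_cU-\tfrac14\chi^\dagger f\sigma_b\sigma_c\chi .$$

Contracting the second equation with $i\epsilon_{abc}$ gives $-Y_a+\dot Y_a$, so $Y$ solves (3).

The subspace $\ker M^\dagger$ depends smoothly on $e^{t/2}\in[0,\infty]$, so $U$ has limits at both ends. At $t=-\infty$ its image is $\ker b^\dagger\cong E-F=P$. At $t=+\infty$ its image is $\ker\iota^\dagger=Q$. Both are invariant under the $L_a$, so the limits lie in $\mathcal O_P$ and $\mathcal O_Q$. ∎

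### A.2 The data for a rectangle

Let $K$ be the rectangle (8), and let $Q$ be the right side of (5). Thus $Q$ consists of the north-east and south-west corners of the rectangle.

**Weights.** Draw an arrow from each cell to its northern and eastern neighbours in the rectangle. These arrows have the form $(r,s)\to(r+1,s\pm1)$. Add one arrow from a source into the south-west cell, and one from the north-east cell into a sink.

For real functions $\phi$ on the cells, with $\phi=0$ at the source and the sink, minimize

$$\sum_{\text{arrows}}w,\qquad w=e^{\phi(\text{head})-\phi(\text{tail})} .$$

This function is familiar as the mirror superpotential of a Grassmannian [23]. Every cell lies on a directed path from source to sink, and the exponents along such a path sum to zero. The sublevel sets are therefore bounded, and a minimum exists. The resulting positive weights have two properties:

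- At each cell, the incoming and outgoing weights have equal sums.
- The two directed paths around a corner interior to the rectangle have equal products of weights.

**Intertwiners.** Realize $V_r$ as the states with $r-1$ quanta of two oscillators $a_\alpha$. Put $A^+_\alpha=a_\alpha^\dagger$ and $A^-_\alpha=\epsilon_{\alpha\beta}a_\beta$. Then

$$(A^\pm_\alpha)^\dagger=\pm\epsilon_{\gamma\alpha}A^\mp_\gamma . \tag{12}$$

The normalized Clebsch–Gordan projections $\pi_r^\pm:V_r\otimes\mathbb C^2\to V_{r\pm1}$ send $v\otimes e_\alpha$ to $r^{-1/2}A^\pm_\alpha v$.

Let $c=(r,s)$ and $c'=(r',s')$ be neighbouring cells, with $\eta=r'-r$ and $\eta'=s-s'$. The block of $b$ from $c\times(2,1)$ to $c'\times(1,2)$ passes through the corner $(r',s)$. It equals $b_{c'c}\,\pi_r^\eta\otimes(\pi_{s'}^{\eta'})^\dagger$ for a number $b_{c'c}$. Its components in the doublet indices are

$$B_{\dot\alpha\alpha}=\frac{b_{c'c}}{\sqrt{rs'}}\;A_\alpha^\eta\otimes(A^{\eta'}_{\dot\alpha})^\dagger .$$

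Condition (ii) says that $(B_{\dot\alpha\alpha})^\dagger=\epsilon_{\dot\gamma\dot\alpha}\epsilon_{\gamma\alpha}B_{\dot\gamma\gamma}$. By (12), this is equivalent to

$$\sqrt{rs'}\;b_{cc'}=\eta\eta'\sqrt{r's}\;\overline{b_{c'c}} .$$

For each arrow $c\to c'$ of weight $w$, we solve this by setting

$$b_{c'c}=\sqrt{rw/s},\qquad b_{cc'}=(s-s')\sqrt{r'w/s'} .$$

It remains to define the components into $Q$.

- For the north-east cell $(r,s)$, map the summand $(r+1,s)$ of $F$ onto the same summand of $Q$ with coefficient $\sqrt{rw/s}$. Here $w$ is the weight of the sink arrow.
- For the south-west cell $(r,s)$, do the same with the summand $(r-1,s)$ and the source arrow. If $r=1$, this summand is absent and nothing is needed.

These components do not affect (ii).

**Condition (i).** A corner $(r,s)$ occurs twice in $F$ only if it is interior to the rectangle. It then comes from the cells $(r-1,s)$ and $(r+1,s)$. In the rows $(r,s+1)$ and $(r,s-1)$, the two columns of $b$ are

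$$\sqrt{\tfrac{r-1}s}\begin{pmatrix}\sqrt{w_1}\\ \sqrt{w_2}\end{pmatrix},\qquad \sqrt{\tfrac{r+1}s}\begin{pmatrix}\sqrt{w_3}\\ -\sqrt{w_4}\end{pmatrix}.$$

Here $w_1,w_3$ are the weights along the path through $(r,s+1)$, and $w_2,w_4$ are those along the path through $(r,s-1)$. Since $w_1w_3=w_2w_4$, the columns are orthogonal. So $b^\dagger b$ is diagonal.

Now take a cell $(r,s)$. On its summand $(r+1,s)\subset F$, the operator $b^\dagger b$ equals $r/s$ times the total outgoing weight. On its summand $(r-1,s)$, if present, it equals $r/s$ times the total incoming weight. These two numbers are equal and positive. Hence $b$ is injective and satisfies (i).

Lemma 6 now gives the flow (5) for all $p,q\ge0$ and $m,n\ge1$. ∎
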